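# Short proofs of the Harvey–Lawson theorems on almost complex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson proved that the viscosity, standard and distributional notions of plurisubharmonicity agree on an almost complex manifold, which settled a conjecture of Pali. They also solved the Dirichlet problem for the Monge–Ampère equation with continuous data. We give short proofs of these results in full. Pali's conjecture follows by composing $n$ averages over holomorphic discs. The comparison principle follows by mollifying one sup-convolution.

## 1. Statements, previous proofs, and what is new

Let $(X,J)$ be a smooth almost complex manifold of real dimension $2n$. "Holomorphic" means pseudoholomorphic. For a $C^2$ function $\varphi$ and a vector field $v$, put
$$H_v\varphi=\big(vv+(Jv)(Jv)+J[v,Jv]\big)\varphi=d\alpha(v,Jv),\qquad \alpha=-d\varphi\circ J .$$
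The second expression shows that $v\mapsto H_v\varphi$ is a Hermitian form $H\varphi$ on each tangent space. Up to a positive constant it equals $i\partial\bar\partial\varphi(v,Jv)$.

Upper semicontinuous (usc) functions take values in $[-\infty,\infty)$, and the constant $-\infty$ counts as subharmonic. A $C^2$ function $\varphi$ is an *upper test* for $u$ at $x$ if $u(x)$ is finite and $u-\varphi$ has a local maximum at $x$. *Lower tests* are defined with a local minimum. Consider three conditions.

* **(V)** $u$ is usc, and $H\varphi(x)\ge0$ whenever $\varphi$ is an upper test for $u$ at $x$.
* **(S)** $u$ is usc and subharmonic on every embedded holomorphic disc.
* **(D)** $u$ is a distribution, and $H_vu\ge0$ for every smooth local vector field $v$.

The following are the three main results of [HL1].

**Theorem A** ([HL1, Theorems 5.2 and 6.2]). *Conditions (V) and (S) are equivalent. They are preserved by restriction to almost complex submanifolds, and more generally by composition with holomorphic maps $F:Y\to X$.*

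We call such functions *psh*. For $u\in L^1_{\rm loc}$ put
$$\tilde u(x)=\lim_{r\to0}\ \operatorname*{ess\,sup}_{B(x,r)}u .$$

**Theorem B** (Pali's conjecture; [HL1, Theorem 8.2]).

*(a) If $u$ is psh and not identically $-\infty$ on any component of $X$, then $u\in L^1_{\rm loc}$, $u$ satisfies (D), and $u=\tilde u$ everywhere.*

*(b) If a distribution $u$ satisfies (D), then $u\in L^1_{\rm loc}$, and $\tilde u$ is its unique psh representative.*

Fix a positively oriented volume form $\lambda$ and a continuous function $f\ge0$. Write $\operatorname{MA}(\varphi)=(i\partial\bar\partial\varphi)^n/\lambda$.

* A *subsolution* is a usc function whose upper tests satisfy $H\varphi\ge0$ and $\operatorname{MA}(\varphi)\ge f$ at the contact point.
* A *supersolution* is a function $w$, with $-w$ usc, that has no lower test with $H\varphi>0$ and $\operatorname{MA}(\varphi)>f$ at the contact point.

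A *solution* is both. Solutions are the $F(J,f)$-harmonic functions of [HL1].

**Theorem C** ([HL1, Theorems 7.5 and 7.7]). *Let $\Omega\Subset X$ be open and $0\le f\in C(\overline\Omega)$. Let $\rho$ be a $C^2$ function near $\overline\Omega$ with $H\rho>0$.*

*(a) Let $u$ and $-w$ be usc on $\overline\Omega$, with $u$ a subsolution and $w$ a supersolution in $\Omega$. If $u\le w$ on $\partial\Omega$, then $u\le w$ on $\overline\Omega$. In particular, the Dirichlet problem has at most one solution.*

*(b) Suppose also that $\rho$ is a defining function for $\Omega$, and let $\sigma\in C(\partial\Omega)$. Let $\mathcal F$ be the family of usc functions on $\overline\Omega$ that are subsolutions in $\Omega$ and are at most $\sigma$ on $\partial\Omega$. Then $U=\sup\mathcal F$ is continuous on $\overline\Omega$, is a solution in $\Omega$, and equals $\sigma$ on $\partial\Omega$.*

### Previous proofs

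Harvey and Lawson prove Theorem A by constructing a jet equivalence with the flat structure, adapted to the submanifold, and applying the general restriction theorem of [HL3].

Pali [Pa] proved that psh functions satisfy (D). He proved the converse for usc functions that are continuous off $\{u=-\infty\}$. The full Theorem B is proved in [HL1], and generalized in [HL4], by reduction to linear elliptic operators with variable coefficients. That proof uses their Dirichlet problem, their Poisson and Green kernels, elliptic regularity, and a theorem of M. and R.-M. Hervé. I know of no other proof.

The proof of Theorem C in [HL1] uses the general theory of [HL2] and the Theorem on Sums [CIL], which rests on Alexandrov's theorem and Jensen's lemma. Pliś [Pl] gave a second proof for $f=0$, by first solving the smooth nondegenerate problem through a priori estimates.

### What is new

The proofs below use none of this machinery. There are two new steps.

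1. **A smoothing operator built from discs (§4).** The composition $M_r$ of $n$ disc averages in independent directions has a smooth kernel, and (D) gives $u\le M_ru$. This inequality yields both local integrability and the usc representative. It replaces all the linear potential theory.
2. **Comparison with a single smooth test function (§5).** Near the relevant point, the sup-convolution of a strict subsolution satisfies inequalities with *constant* coefficients. Its ordinary mollification therefore contradicts the definition of a supersolution.

The remaining ideas are known. Section 3 uses the penalization of [HL3, §4], with a product rule in place of jet equivalence. Families of discs were used by Pali, and $M_r$ is an analogue of the classical polydisc mean. The linear form of the Monge–Ampère inequality is due to Gaveau [Ga]. Sup-convolution and Ishii's version of Perron's method are standard [CIL]. Perturbing the coefficients of a convex equation before mollifying is in the spirit of Krylov [Kr].

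## 2. Tools

Besides basic real analysis and distribution theory, we use two classical facts. Write $\zeta=s+it$ for the coordinate on the unit disc $\mathbb D$.

**Fact 1** (Nijenhuis–Woolf [NW]; in this form, [Pa, §2, part A of the theorem]). *Every point of $X$ has a neighbourhood $W$ with the following property. There are a neighbourhood $N$ of the zero section of $TW$ and a smooth map $\Gamma:\mathbb D\times N\to X$ such that each $\Gamma(\cdot,\xi)$ is holomorphic and $\partial_s\Gamma(0,\xi)=\xi$.*

This is the usual local existence theorem for discs, with smooth dependence on the initial data. The proof in [HL1] uses the existence but not the smooth dependence.

**Fact 2.** *A usc function on an open subset of $\mathbb R^N$ is subharmonic if and only if all its upper tests satisfy $\Delta\varphi\ge0$ at the contact point. A continuous subharmonic function has nonnegative distributional Laplacian.*

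For "if", note that when $u\le h$ on the boundary of a ball but not inside, with $h$ harmonic, the function $h-\varepsilon|x|^2$ is an upper test somewhere for small $\varepsilon>0$. The other assertions follow from the sub-mean value inequality.

We also record two immediate properties of $H$. First, $H\varphi\ge0$ at a local minimum of $\varphi$. Second, $\varphi\mapsto\alpha$ commutes with holomorphic pull-back. Hence, for a holomorphic map $F$ and a holomorphic disc $\gamma$,
$$H_v(\varphi\circ F)=H_{dF(v)}\varphi,\qquad \Delta(\varphi\circ\gamma)=H_{\partial_s\gamma}\varphi. \tag{1}$$

## 3. Proof of Theorem A

**Restriction preserves (V).** Let $u$ satisfy (V), and let $Y$ be an almost complex submanifold. Choose coordinates $x=(x',\tau)$ with $Y=\{\tau=0\}$. Let $\varphi(x')$ be an upper test for $u|_Y$ at $0$. After adding a constant and $|x'|^4$ to $\varphi$, we have
$$u-\varphi\le-|x'|^4\quad\text{on }B\cap Y,\qquad (u-\varphi)(0)=0,$$
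where $B$ is a small closed ball about $0$.

Let $x_k=(x_k',\tau_k)$ maximize $u-\varphi-k|\tau|^2$ on $B$. Then
$$0\le k|\tau_k|^2\le(u-\varphi)(x_k).$$
The right side is bounded above, so every subsequential limit $\bar x$ of $(x_k)$ lies in $Y$. Along such a subsequence, the upper limit of the right side is at most $-|\bar x|^4$. Hence $x_k\to0$ and $k|\tau_k|^2\to0$.

Let $v$ be a constant vector field tangent to $Y$. The product rule gives
$$H_v|\tau|^2=2|v\tau|^2+2|(Jv)\tau|^2+2\,\tau\cdot H_v\tau .$$
The functions $v\tau$, $(Jv)\tau$ and $H_v\tau$ vanish on $Y$, the last by (1). So they are $O(|\tau|)$, and $H_v|\tau|^2\le C|\tau|^2$. Applying (V) at $x_k$ gives
$$0\le H_v\varphi(x_k)+Ck|\tau_k|^2\longrightarrow H_v\varphi(0).$$
By (1), $u|_Y$ satisfies (V).

**(V) is equivalent to (S).** The previous step and Fact 2 show that (V) implies (S). Conversely, assume (S). Let $\varphi$ be an upper test at $x$, and let $0\ne v\in T_xX$. Take a small embedded holomorphic disc $\gamma$ with $\partial_s\gamma(0)=v$. Then $\varphi\circ\gamma$ is an upper test for $u\circ\gamma$ at $0$, so $H_v\varphi(x)=\Delta(\varphi\circ\gamma)(0)\ge0$.

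**Holomorphic maps.** Let $u$ be psh and let $\pi:Y\times X\to X$ be the projection. A small holomorphic disc in $Y\times X$ with tangent $(a,b)$, where $b\neq0$, projects to an embedded disc in $X$. As in the last paragraph, upper tests for $u\circ\pi$ therefore satisfy $H_{(a,b)}\varphi\ge0$. By continuity this holds for $b=0$ too. Thus $u\circ\pi$ satisfies (V), and we restrict it to the graph of $F$. ∎

## 4. Proof of Theorem B

We work in coordinates near a point $p$. Neighbourhoods of $p$ may be shrunk finitely many times, independently of the small parameter $r$.

### Disc averages

Let $v$ be a smooth vector field near $p$. Fix a small $\varepsilon>0$ and put
$$T_\zeta(x)=T^v_\zeta(x)=\Gamma\big(\zeta/\varepsilon,\varepsilon v(x)\big).$$
This is smooth in $(\zeta,x)$ near $(0,p)$ and holomorphic in $\zeta$. It satisfies $T_0=\mathrm{id}$ and $\partial_sT_\zeta|_{\zeta=0}=v$. After shrinking, each $T_\zeta$ is a diffeomorphism onto its image. It plays the role of the translation $x\mapsto x+\zeta v$.

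Fix a radial function $0\le\chi\in C_c^\infty(\mathbb D)$ with $\int\chi=1$ and $\chi(0)>0$. With $d\zeta$ denoting area measure, define
$$M^v_ru=\int(u\circ T_{r\zeta})\,\chi(\zeta)\,d\zeta .$$
This makes sense pointwise for Borel functions that are locally bounded above. It also makes sense for distributions, since these pull back under diffeomorphisms. By Fubini's theorem the two meanings agree when both apply. In both senses $M_r^v$ preserves inequalities. By Fatou's lemma it preserves upper semicontinuity.

Consider the sub-mean value property:

* **(M)** For every $p$ and $v$, there is a neighbourhood of $p$ on which $u\le M_r^vu$ for all small $r$.

**Lemma 1.** *A usc function is psh if and only if it satisfies (M) pointwise. A distribution satisfies (D) if and only if it satisfies (M) as a distribution.*

*Proof.* If $G$ is $C^2$ near $0\in\mathbb C$, Taylor's formula gives, with a constant $c>0$,
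$$\int G(r\zeta)\chi(\zeta)\,d\zeta=G(0)+cr^2\Delta G(0)+o(r^2). \tag{2}$$

A psh function is subharmonic on each disc $\zeta\mapsto T_\zeta(x)$, so it satisfies (M). Conversely, if (M) holds pointwise and $\varphi$ is an upper test at $p$, then $\varphi(p)\le M^v_r\varphi(p)$ for small $r$. By (2) and (1), $H_v\varphi(p)\ge0$.

Now let $u$ be a distribution, and let $0\le\theta\in C_c^\infty$ be supported near $p$. The function $G(\zeta)=\langle u\circ T_\zeta,\theta\rangle$ is smooth, and
$$\Delta G(\zeta)=\big\langle (H_{v_\zeta}u)\circ T_\zeta,\theta\big\rangle,\qquad v_\zeta=(\partial_sT_\zeta)\circ T_\zeta^{-1}.$$
For smooth $u$ this is (1). It extends to distributions by density, because for fixed $\zeta$ each side is $u$ paired with a fixed element of $C_c^\infty$.

If (D) holds, then $G$ is subharmonic, and its sub-mean value inequality is (M). If (M) holds, then (2) gives $\langle H_vu,\theta\rangle=\Delta G(0)\ge0$. ∎

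### Composing $n$ averages

Choose vector fields $v_1,\dots,v_n$ that form a complex basis at $p$, and put
$$M_r=M_r^{v_1}\cdots M_r^{v_n}.$$

**Lemma 2.** *The following hold near $p$ for small $r$.*

1. *$M_ru(x)=\int K_r(x,y)u(y)\,dy$, where $K_r$ is smooth, $K_r(x,\cdot)$ is a probability density supported in $B(x,Cr)$, and $K_r(x,x)>0$.*
2. *For every distribution $u$, the function $M_ru$ is smooth, and $M_ru\to u$ as distributions when $r\to0$.*
3. *If $u$ satisfies (M) in either sense, then $u\le M_ru$ in the same sense.*

*Proof.* For $z\in\mathbb C^n$ near $0$, let $\Phi_z=T^{v_n}_{z_n}\circ\dots\circ T^{v_1}_{z_1}$. Then $\Phi_0=\mathrm{id}$ and
$$M_ru=\int_{\mathbb C^n}(u\circ\Phi_{rz})\,\chi(z_1)\cdots\chi(z_n)\,dz .$$
This gives the convergence in 2.

The differential of $z\mapsto\Phi_z(p)$ at $0$ sends the standard real basis to $v_1,Jv_1,\dots,v_n,Jv_n$, so it is invertible. Hence the equation $y=\Phi_z(x)$ has a smooth local solution $z=Z(x,y)$, with $Z(x,x)=0$. Changing variables gives 1, with
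$$K_r(x,y)=r^{-2n}\,|\det D_yZ(x,y)|\,\prod_{j=1}^n\chi\big(Z_j(x,y)/r\big).$$
By density, $M_ru(x)=\langle u,K_r(x,\cdot)\rangle$ for distributions as well, and this is smooth in $x$.

For 3, apply the order-preserving operator $M_r^{v_1}\cdots M_r^{v_{j-1}}$ to the inequality $u\le M_r^{v_j}u$, for each $j$. This gives
$$u\le M_r^{v_1}u\le M_r^{v_1}M_r^{v_2}u\le\dots\le M_ru. \qquad ∎$$

We will use two consequences of the definition of $\tilde u$. It is usc if $u$ is locally essentially bounded above. Also, on any open set,
$$u\le h\ \text{ a.e., with } h \text{ usc}\quad\Longrightarrow\quad \tilde u\le h\ \text{ everywhere}. \tag{3}$$

### Proof of (a)

By Lemmas 1 and 2, $u\le M_ru$ pointwise. We may assume $u\le0$ near $p$. Fix a small $r$ and a neighbourhood $W$ of $p$ with $K_r\ge c>0$ on $W\times W$. Then
$$u(x)\le M_ru(x)\le c\int_Wu\qquad(x\in W).$$
So every point has a neighbourhood on which $u$ is either integrable or identically $-\infty$. The two alternatives define disjoint open sets covering $X$. By the hypothesis on components, $u\in L^1_{\rm loc}$.

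Now (M) holds in the sense of distributions, and Lemma 1 gives (D). Finally,
$$u(x)\le M_ru(x)\le\operatorname*{ess\,sup}_{B(x,Cr)}u$$
gives $u\le\tilde u$, while (3) gives $\tilde u\le u$. ∎

### Proof of (b)

By Lemmas 1 and 2, the distributions $\mu_r=M_ru-u$ are nonnegative, hence measures, and they tend to $0$. For $0\le\theta\in C_c^\infty$ supported near $p$,
$$\int|M_ru-M_{r'}u|\,\theta\le\langle\mu_r,\theta\rangle+\langle\mu_{r'},\theta\rangle\longrightarrow0\qquad(r,r'\to0).$$
Thus the smooth functions $M_ru$ converge in $L^1_{\rm loc}$. Their limit is $u$, so $u\in L^1_{\rm loc}$.

We now have $u\le M_ru$ almost everywhere. By (3) and Lemma 2,
$$\tilde u(x)\le M_ru(x)\le\operatorname*{ess\,sup}_{B(x,Cr)}u .$$
So $M_ru\to\tilde u$ at every point. Since also $M_ru\to u$ in $L^1_{\rm loc}$, the usc function $\tilde u$ represents $u$.

Condition (M) now says that $u\le M_r^v\tilde u$ almost everywhere. The right side is usc, so (3) gives $\tilde u\le M_r^v\tilde u$ everywhere. By Lemma 1, $\tilde u$ is psh. By (a), every psh representative of $u$ equals $\tilde u$. ∎

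## 5. Proof of Theorem C

### Two preliminaries

**Lemma 3.** *Let $P=\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i$ have constant coefficients, with $(a_{ij})>0$, and let $c\in\mathbb R$. Suppose $u$ is continuous and its upper tests satisfy $P\varphi\ge c$ at the contact point. Then $Pu\ge c$ as a distribution.*

*Proof.* After a linear change of variables, $P=\Delta+2\beta\partial_1$. Subtracting $cx_1/(2\beta)$ from $u$, or $cx_1^2/2$ if $\beta=0$, we may assume $c=0$.

Add a real variable $t$. The function $m(x,t)=e^{\beta x_1}\cos\beta t$ is harmonic, is positive for small $|t|$, and satisfies
$$\Delta_{x,t}(m\psi)=m\,(P\psi+\psi_{tt})+2m_t\psi_t .$$
Up to a constant, any upper test for $mu$ has the form $m\psi$, where $\psi(x,t)\ge u(x)$ with equality at the contact point. There $\psi_t=0$, $\psi_{tt}\ge0$ and $P\psi\ge0$, so $\Delta_{x,t}(m\psi)\ge0$. By Fact 2, $m\,Pu=\Delta_{x,t}(mu)\ge0$ as a distribution. ∎

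Next we write the Monge–Ampère inequality in linear form. On a closed coordinate ball, choose complex linear isomorphisms $E(x):\mathbb C^n\to(\mathbb R^{2n},J(x))$ depending smoothly on $x$. Let $\mathcal A$ be the set of invertible complex $n\times n$ matrices whose columns $a_j$ satisfy $\sum|a_j|^2=1$. For $A\in\mathcal A$ put
$$L^A\varphi=\sum_{j=1}^nH_{Ea_j}\varphi=\sum_{l=1}^{2n}D^2\varphi(Ee_l,Ee_l)+b^A\cdot D\varphi ,$$
where $(e_l)=(a_1,ia_1,\dots,a_n,ia_n)$. This operator is elliptic, and $b^A(x)$ is Lipschitz in $x$, uniformly in $A$. Let $L^A_z$ be the constant coefficient operator obtained by freezing the coefficients at $z$.

Let $h$ be the Hermitian matrix with $H_{Ea}\varphi=a^*ha$. Then $L^A\varphi=\operatorname{tr}(A^*hA)$. Also $\det h=\kappa\operatorname{MA}(\varphi)$, for a continuous function $\kappa>0$ independent of $\varphi$. The functions
$$g^A=n\,|\det A|^{2/n}(\kappa f)^{1/n}$$
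are nonnegative and equicontinuous. At any point, and for any $\eta>0$,
$$H\varphi\ge0,\ \operatorname{MA}(\varphi)\ge f\quad\Longrightarrow\quad L^A\varphi\ge g^A\ \text{ for all }A\in\mathcal A, \tag{4}$$
$$L^A\varphi\ge g^A+\eta\ \text{ for all }A\in\mathcal A\quad\Longrightarrow\quad H\varphi>0,\ \operatorname{MA}(\varphi)>f. \tag{5}$$
Indeed, (4) is the arithmetic–geometric mean inequality for the eigenvalues of $A^*hA$. For (5), let $A$ tend to a matrix with one nonzero column to get $h\ge\eta I$. Then take $A$ proportional to $h^{-1/2}$, for which the two means are equal.

### Proof of (a)

**Step 1: localize.** Suppose $\max_{\overline\Omega}(u-w)>0$. For small $\varepsilon>0$, the function $u+\varepsilon\rho-w$ attains its maximum $c$ at a point of $\Omega$. Take coordinates centred there and put
$$\hat u=u+\varepsilon\rho-|x|^4-c .$$
On a small closed ball $B\subset\Omega$ about $0$ we have
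$$\hat u-w\le-|x|^4,\qquad(\hat u-w)(0)=0. \tag{6}$$
If $B$ is small enough, there is $\eta>0$ with $L^A(\varepsilon\rho-|x|^4)\ge2\eta$ on $B$ for all $A$. By (4), every upper test $\psi$ for $\hat u$ at an interior point $y$ of $B$ satisfies
$$L^A\psi(y)\ge g^A(y)+2\eta\qquad\text{for all }A\in\mathcal A. \tag{7}$$

**Step 2: construct a lower test for $w$.** For $x\in\mathbb R^{2n}$ put
$$u_k(x)=\max_{y\in B}\big(\hat u(y)-k|x-y|^2\big).$$
This is continuous, because $u_k+k|x|^2$ is finite and convex. Choose $0<\delta_k\le1/k$ such that $|u_k(x)-u_k(z)|\le1/k$ whenever $z\in B$ and $|x-z|\le\delta_k$. Let $V_k$ be the convolution of $u_k$ with a smooth probability density compactly supported in $\{|x|<\delta_k\}$. Then $|V_k-u_k|\le 1/k$ on $B$. Let $z_k$ maximize $V_k-w$ on $B$.

Consider any $x$ with $|x-z_k|<\delta_k$, and any $y\in B$ at which the maximum defining $u_k(x)$ is attained. We claim that, uniformly over these choices,
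$$z_k\to0,\qquad k|x-y|^2\to0,\qquad k|y-z_k|^2\to0. \tag{8}$$
Since $u_k(0)\ge\hat u(0)=w(0)$, we have
$$u_k(x)-w(z_k)\ \ge\ (V_k-w)(z_k)-\tfrac2k\ \ge\ (V_k-w)(0)-\tfrac2k\ \ge\ -\tfrac3k .$$
That is,
$$0\le k|x-y|^2\le\hat u(y)-w(z_k)+\tfrac3k .$$
Take any sequence of choices of $(x,y)$. The right side is bounded above, so $|y-z_k|\to0$. Along a subsequence with $z_k\to\bar z$, the upper limit of the right side is at most $-|\bar z|^4$, by semicontinuity and (6). This proves the first two limits in (8). The third follows because $k\delta_k^2\to0$.

In particular, for large $k$ the points $y$ and $z_k$ are interior to $B$, and $V_k$ is a lower test for $w$ at $z_k$.

**Step 3: freeze the coefficients.** Write $z=z_k$. Let $x,y$ be as in Step 2, and let $\varphi$ be an upper test for $u_k$ at $x$. Then
$$(x',y')\mapsto\hat u(y')-k|x'-y'|^2-\varphi(x')$$
has a local maximum at $(x,y)$. In particular $D\varphi(x)=2k(y-x)$.

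Put $S=E(z)E(y)^{-1}$ and substitute $x'=x+S(y'-y)$. Then $\psi(y')=\varphi(x')+k|x'-y'|^2$ is an upper test for $\hat u$ at $y$, with
$$D\psi(y)=D\varphi(x),\qquad D^2\psi(y)(\xi,\xi)=D^2\varphi(x)(S\xi,S\xi)+2k|S\xi-\xi|^2 .$$
Taking $\xi=E(y)e_l$ and summing over $l$, we obtain
$$\begin{aligned}
L^A\psi(y)-L^A_z\varphi(x)&=2k\sum_l\big|(E(z)-E(y))e_l\big|^2+2k\,\big(b^A(y)-b^A(z)\big)\cdot(y-x)\\
&\le Ck\big(|y-z|^2+|y-z|\,|x-y|\big).
\end{aligned}$$
By (8), this error and $g^A(y)-g^A(z)$ tend to zero, uniformly in $A$, $x$ and $\varphi$. So for one large $k$, (7) gives
$$L^A_z\varphi(x)\ge g^A(z)+\eta$$
for all $A\in\mathcal A$ and all upper tests $\varphi$ for $u_k$ at points $x$ with $|x-z|<\delta_k$.

**Step 4: mollify.** By Lemma 3, $L_z^Au_k\ge g^A(z)+\eta$ as a distribution on $\{|x-z|<\delta_k\}$. Constant coefficient operators commute with convolution, so
$$L^AV_k(z)=L^A_zV_k(z)\ge g^A(z)+\eta\qquad\text{for all }A\in\mathcal A.$$
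By (5), $HV_k>0$ and $\operatorname{MA}(V_k)>f$ at $z$. But $V_k$ is a lower test at $z$ for the supersolution $w$. This is a contradiction. ∎

### Proof of (b)

This is the standard Perron argument. A $C^2$ function satisfying $H\varphi\ge0$ and $\operatorname{MA}(\varphi)\ge f$ pointwise is a subsolution, since its upper tests have larger Hessian $H$ at the contact point. The maximum of two subsolutions is a subsolution. Let $U^*$ and $U_*$ be the upper and lower semicontinuous envelopes of $U$ on $\overline\Omega$.

**Boundary values.** Given $\varepsilon>0$, choose a smooth $\psi$ on $X$ with $|\psi-\sigma|\le\varepsilon$ on $\partial\Omega$. For large $C$, the function $\psi-\varepsilon+C\rho$ belongs to $\mathcal F$. Also $\psi+\varepsilon-C\rho$ has $H<0$, so it is a supersolution. By (a),
$$\psi-\varepsilon+C\rho\le U\le\psi+\varepsilon-C\rho .$$
Thus $U$ is bounded. Letting $\varepsilon\to0$ gives $U_*=U^*=\sigma$ on $\partial\Omega$.

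**$U^*$ is a subsolution.** Let $\varphi$ be an upper test for $U^*$ at $p\in\Omega$. We may assume $U^*-\varphi\le-|x-p|^4$ on a closed ball $B$ about $p$, with equality at $p$. Choose $u_j\in\mathcal F$ and $p_j\to p$ with $u_j(p_j)\to U^*(p)$. Let $x_j$ maximize $u_j-\varphi$ on $B$. Then
$$-|x_j-p|^4\ge(u_j-\varphi)(x_j)\ge(u_j-\varphi)(p_j)\to0,$$
so $x_j\to p$. The inequalities $H\varphi\ge0$ and $\operatorname{MA}(\varphi)\ge f$ hold at $x_j$ for large $j$, and hence at $p$. Therefore $U^*\in\mathcal F$, and $U=U^*$.

**$U_*$ is a supersolution.** Otherwise there is a lower test $\varphi$ at some $p\in\Omega$, normalized by $\varphi(p)=U_*(p)$, with $H\varphi>0$ and $\operatorname{MA}(\varphi)>f$ at $p$. For small $r$, the function
$$\varphi_1=\varphi-|x-p|^4+r^4/32$$
is a subsolution on $B(p,r)\Subset\Omega$, and $\varphi_1<U$ where $r/2\le|x-p|<r$. The function equal to $\max(U,\varphi_1)$ on $B(p,r)$ and to $U$ elsewhere therefore lies in $\mathcal F$. So $U\ge\varphi_1$ near $p$. This gives $U_*(p)\ge\varphi(p)+r^4/32$, a contradiction.

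Finally, (a) gives $U^*\le U_*$. Hence $U$ is continuous, is a solution, and has boundary values $\sigma$. ∎

**Remark.** Harvey and Lawson note that $J\in C^2$ suffices for their results that do not involve distributions. The same is true here. Section 5 needs only Lipschitz bounds on $E$ and $b^A$, and Section 3 needs only individual discs. For a $C^2$ submanifold, write $Y$ as a graph $x''=q(x')$ instead of straightening it. Put $\tau=x''-q(x')$, and take $v$ tangent to $Y$ and independent of $x''$. Then $v\tau$, $(Jv)\tau$ and $H_v\tau$ vanish on $Y$ and are Lipschitz in $x''$, so they are still $O(|\tau|)$.
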